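\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Sd}{{\mathcal S}^{\diamond}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gtP}{{\mathfrak P}}
\newcommand{\qf}{\operatorname{qf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\td}{{\tt t}}
\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\newcommand{\z}{{\tt z}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[A short computation of a Krull dimension]{A short computation of the Krull dimension\\ of rings of semialgebraic functions}
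\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a semialgebraic set over a real closed field $R$. Fernando and Gamboa proved that the ring $\Ss(M)$ of continuous semialgebraic functions on $M$ and its subring $\Ss^*(M)$ of bounded functions both have Krull dimension $\dim M$. We give a short proof that treats the two rings at once. The upper bound holds because any $\dim M+1$ semialgebraic functions are algebraically dependent. The lower bound holds because a chain of semialgebraic sets, each closed and nowhere dense in the next, yields a chain of prime ideals. The same arguments give their theorems on the height of the maximal ideal of a point and on the transcendence degrees of the residue fields. No compactification, \L ojasiewicz inequality, extension theorem, triangulation or real spectrum is used.
\end{abstract}

\maketitle

\section*{Introduction}

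Fix a real closed field $R$. The \emph{semialgebraic} subsets of $R^n$ are those obtained from sets $\{P>0\}$, with $P$ a polynomial, by finite unions, finite intersections and complements. By a \emph{semialgebraic map} we always mean a continuous map with semialgebraic graph. Throughout, $M\subset R^n$ is an arbitrary nonempty semialgebraic set, $\Ss(M)$ is the $R$-algebra of semialgebraic functions $M\to R$, and $\Ss^*(M)$ consists of those whose absolute value is bounded by an element of $R$. As in \cite{fg}, the symbol $\Sd(M)$ stands for either ring. We write $Z(f)$ for the zero set of $f\in\Sd(M)$, and for $N\subset M$ and $p\in M$ we put
$$
\I(N):=\{f\in\Sd(M):\ f|_N=0\},\qquad \gtm_p^\diamond:=\I(\{p\}).
$$

Both rings are real closed rings in the sense of Schwartz \cite{s,sm}. In particular, the field of fractions $\qf(\Sd(M)/\gtp)$ is real closed for each prime ideal $\gtp$ (for $\Ss(M)$ see also \cite{g}). This fact is background only, and we make no use of it or of that theory.

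An ideal of $\Ss(M)$ is a \emph{$z$-ideal} if, together with a function $f$, it contains every $h\in\Ss(M)$ with $Z(f)\subset Z(h)$. Fernando and Gamboa \cite{fg} measure a prime ideal $\gtp$ of $\Ss(M)$ by its \emph{semialgebraic depth}
$$
{\tt d}_M(\gtp):=\min_{f\in\gtp}\dim Z(f).
$$
The depth drops at each step of a chain of prime $z$-ideals, but it need not drop in other chains, and this forces a passage to compactifications of $M$. We work from the start with
$$
\td(\gtp):=\trdeg_R\qf(\Sd(M)/\gtp).
$$
This number drops at each step of \emph{every} chain of prime ideals, and it can be bounded directly on $M$. We obtain in this way short proofs of the following theorems of \cite{fg}.

\begin{mthm}[Dimension]\label{dimension}
We have $\dim\Ss(M)=\dim\Ss^*(M)=\dim M$.
\end{mthm}

\begin{mthm}[Local dimension]\label{localdimension}
If $M$ has local dimension $d$ at a point $p\in M$, then $\hgt(\gtm_p^\diamond)=d$. In addition, $\Sd(M)$ has prime ideals $\gtp_0\subsetneq\cdots\subsetneq\gtp_d=\gtm_p^\diamond$ with $\td(\gtp_k)=d-k$ for all $k$, and for the ring $\Ss(M)$ they can all be taken to be $z$-ideals.
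\end{mthm}

The equality $\dim\Ss(M)=\dim M$ is due to Carral and Coste \cite{cc} when $M$ is locally closed, and to Gamboa and Ruiz \cite{gr} in general. Both proofs use real spectra, which Gamboa \cite{g} avoided in the locally closed case. The closest work to ours is \cite{fg}, whose arXiv version we take for comparison. There the upper bound is reduced to closed and bounded sets by means of semialgebraic pseudo-compactifications. On such sets all prime ideals are $z$-ideals, by \L ojasiewicz's inequality, so the depth applies. The lower bound uses prime ideals defined through triangulations of a cube, and the extension theorem of Delfs and Knebusch. Later, Baro, Fernando and Gamboa computed the dimension of rings of differentiable semialgebraic functions by comparing spectra \cite{bfg1}, and that of the algebras between $\Ss^*(M)$ and $\Ss(M)$ by reduction to the theorems above \cite{bfg2}.

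In \cite{fg} the information on transcendence degrees is derived from the depth and from the theory of real closures of rings. Here the order is reversed: part (i) of their third theorem is our starting point, and its proof takes a few lines.

\begin{mthm}\label{residue}
\begin{itemize}
\item[(i)] Every prime ideal $\gtp$ of $\Sd(M)$ satisfies $\td(\gtp)\leq\dim M$.
\item[(ii)] Every prime $z$-ideal $\gtp$ of $\Ss(M)$ satisfies $\td(\gtp)={\tt d}_M(\gtp)$.
\end{itemize}
\end{mthm}

Our algebraic tools are classical, and we include their proofs. That transcendence degree bounds Krull dimension, without any finiteness hypothesis, can be found in \cite[Thm.~5.5]{k}; see also Coquand and Lombardi \cite{cl}. Lemma \ref{chain} rests on the usual description of minimal prime ideals \cite{hj}, and on the argument showing that a prime ideal minimal over a $z$-ideal is a $z$-ideal \cite[14.7]{gj}. Nowhere dense closed sets have been used to measure dimension both for rings of continuous functions \cite{mz} and for lattices of definable sets \cite{d}. The contribution of this note is the observation that these tools suffice for all three theorems.

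Section \ref{s1} lists the facts on semialgebraic sets that we use and shows that $\td$ drops along chains. Theorem \ref{residue} is proved in Section \ref{s2}, and Theorems \ref{dimension} and \ref{localdimension} in Section \ref{s3}. The proof of Theorem \ref{dimension} consists of Lemmas \ref{drop}, \ref{bound} and \ref{chain}.

\section{Algebraic independence modulo a prime ideal}\label{s1}

Let $A$ be a commutative $R$-algebra and $\gtp$ a prime ideal of $A$. Call $f_1,\ldots,f_r\in A$ \emph{independent modulo $\gtp$} if $P(f_1,\ldots,f_r)\notin\gtp$ for each nonzero $P\in R[\y_1,\ldots,\y_r]$. A transcendence basis of $\qf(A/\gtp)$ over $R$ can be chosen inside $A/\gtp$. Hence $\td(\gtp):=\trdeg_R\qf(A/\gtp)$ is the supremum of the sizes of such families.

\begin{lem}\label{drop}
If $\gtq\subsetneq\gtp$ are prime ideals of $A$, then $\td(\gtq)\geq\td(\gtp)+1$. Consequently, a chain of prime ideals $\gtp_0\subsetneq\cdots\subsetneq\gtp_\ell$ has length $\ell\leq\td(\gtp_0)$.
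\end{lem}
\begin{proof}
Let $f:=(f_1,\ldots,f_r)$ be independent modulo $\gtp$ and pick $g\in\gtp\setminus\gtq$. We claim that $(f,g)$ is independent modulo $\gtq$. Suppose that $P(f,g)\in\gtq$ for a nonzero $P\in R[\y,\z]$, and write $P=\z^mQ$ with $Q(\y,0)\neq0$. As $g\notin\gtq$, we have $Q(f,g)\in\gtq\subset\gtp$. As $g\in\gtp$, this gives $Q(f,0)\in\gtp$, a contradiction.
\end{proof}

\subsection{Standard facts on semialgebraic sets}
Besides the Tarski--Seidenberg theorem, we take only the following from \cite[Ch.~2]{bcr}.

\begin{itemize}
\item[(F1)] \emph{Distance} \cite[2.2.8]{bcr}. If $N\subset R^n$ is semialgebraic and nonempty, $\dist(\cdot,N)$ is a semialgebraic function whose zero set is the closure of $N$.

\item[(F2)] \emph{Dimension} \cite[\S2.8]{bcr}. The dimension of a semialgebraic set $N\subset R^n$ is the Krull dimension of $R[\x]/\J(N)$, where $\J(N)$ is the ideal of polynomials vanishing on $N$. We have $\dim R^k=k$. Semialgebraic maps do not increase dimension, and the dimension of a finite union is the largest dimension of its members. The \emph{local dimension} of $M$ at $p$ is the common value of $\dim(M\cap B)$ for all small enough open balls $B$ centered at $p$.

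\item[(F3)] \emph{Cylindrical decomposition} \cite[2.3.1, 2.3.6]{bcr}. A semialgebraic set is a finite union of cells, each semialgebraically homeomorphic to some $R^k$. In particular $M$ contains a semialgebraic copy of $R^{\dim M}$. The cells are built from points and intervals of the first axis by repeatedly taking a graph or a band over a cell $C$, and these are semialgebraically homeomorphic over $C$ to $C$ and to $C\times R$ respectively. So, if $\Gamma\subset R\times R^n$ is semialgebraic and $\veps>0$ is small enough, $\Gamma\cap((0,\veps)\times R^n)$ is a finite union of images of semialgebraic embeddings $(0,\veps)\times R^k\hookrightarrow R\times R^n$ that preserve the first coordinate.
\end{itemize}

\section{Transcendence degree and semialgebraic depth}\label{s2}

All our upper bounds come from the next lemma.

\begin{lem}\label{bound}
If $N\subset M$ is semialgebraic and $\gtp$ is a prime ideal of $\Sd(M)$ containing $\I(N)$, then $\td(\gtp)\leq\dim N$.
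\end{lem}
\begin{proof}
Let $f:=(f_1,\ldots,f_r)$ be a family in $\Sd(M)$ with $r>\dim N$. By (F2) the set $f(N)\subset R^r$ has dimension less than $r$, so some nonzero polynomial $P$ vanishes on it. Then $P(f)\in\I(N)\subset\gtp$, and $f$ is not independent modulo $\gtp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residue}]
(i) Apply Lemma \ref{bound} to $N=M$, for which $\I(N)=0$.

(ii) For each $f\in\gtp$ the $z$-ideal $\gtp$ contains $\I(Z(f))$, so $\td(\gtp)\leq\dim Z(f)$ by Lemma \ref{bound}. Hence $\td(\gtp)\leq{\tt d}_M(\gtp)$.

Conversely, let $P_1,\ldots,P_s$ generate the kernel $\gtP$ of $R[\x]\to\Ss(M)/\gtp$, and put $f:=(P_1^2+\cdots+P_s^2)|_M\in\gtp$. Each $P_i$ vanishes on $Z(f)$, so $\gtP\subset\J(Z(f))$. By (F2) and Lemma \ref{drop},
$$
{\tt d}_M(\gtp)\leq\dim Z(f)\leq\dim(R[\x]/\gtP)\leq\trdeg_R\qf(R[\x]/\gtP)\leq\td(\gtp).\qedhere
$$
\end{proof}

\section{Krull dimension and heights}\label{s3}

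It remains to produce long chains of prime ideals. By a \emph{flag of length $d$ at $p$} we mean a chain of semialgebraic sets
$$
\{p\}=T_0\subset T_1\subset\cdots\subset T_d\subset M
$$
in which $T_j\setminus T_{j-1}$ is open and dense in $T_j$ for $j=1,\ldots,d$. The sets $T_j$ need not be closed in $M$.

\begin{lem}\label{chain}
If there is a flag of length $d$ at $p$, then $\Sd(M)$ has prime ideals $\gtq_d\subsetneq\cdots\subsetneq\gtq_0=\gtm_p^\diamond$. For the ring $\Ss(M)$ they can be taken to be $z$-ideals.
\end{lem}
\begin{proof}
Start with $\gtq_0:=\I(T_0)$. Given a prime ideal $\gtq_{j-1}\supset\I(T_{j-1})\supset\I(T_j)$, choose $\gtq_j\subset\gtq_{j-1}$ minimal among the prime ideals containing $\I(T_j)$. Then
\begin{equation}\label{minimal}
\text{for each $f\in\gtq_j$ there is $g\notin\gtq_j$ such that $fg\in\I(T_j)$.}
\end{equation}
Otherwise the multiplicative set $\{f^mg:\ m\geq0,\ g\notin\gtq_j\}$ would be disjoint from $\I(T_j)$, because $Z(f^mg)\subset Z(fg)$. A prime ideal containing $\I(T_j)$ and disjoint from this set would be strictly smaller than $\gtq_j$, against minimality.

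The bounded function $f:=\min\{1,\dist(\cdot,T_{j-1})\}$ lies in $\I(T_{j-1})\subset\gtq_{j-1}$ and, by (F1), has no zero on $T_j\setminus T_{j-1}$. If $fg\in\I(T_j)$, then $g$ vanishes on this dense subset of $T_j$, and by continuity $g\in\I(T_j)\subset\gtq_j$. So $f\notin\gtq_j$ by \eqref{minimal}, and $\gtq_j\subsetneq\gtq_{j-1}$.

Finally, consider the ring $\Ss(M)$. Clearly $\gtq_0$ is a $z$-ideal. If $j\geq1$, $f\in\gtq_j$ and $Z(f)\subset Z(h)$, take $g$ as in \eqref{minimal}. Then $hg\in\I(T_j)\subset\gtq_j$, so $h\in\gtq_j$.
\end{proof}

For Theorem \ref{dimension} any point will do, and a flag is provided by a single cell. For Theorem \ref{localdimension} the point is prescribed, and we reach it by using the distance to it as first coordinate.

\begin{lem}\label{flag}
If $M$ has local dimension $d$ at $p$, there is a flag of length $d$ at $p$.
\end{lem}
\begin{proof}
We may assume $d\geq1$. Let $\Gamma:=\{(\|x-p\|,x):\ x\in M\}$. For small $\veps>0$, projection identifies $\Gamma\cap((0,\veps)\times R^n)$ with $\{x\in M:\ 0<\|x-p\|<\veps\}$, which has dimension $d$. So one of the pieces given by (F3) has dimension $d$. Projecting it to $M$, we get a semialgebraic embedding
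$$
h:(0,\veps)\times R^{d-1}\hookrightarrow M\qquad\text{with}\qquad\|h(t,y)-p\|=t.
$$
Put $T_0:=\{p\}$ and $T_j:=\{p\}\cup h((0,\veps)\times R^{j-1}\times\{0\})$ for $j=1,\ldots,d$. The set $T_j\setminus T_{j-1}$ is open and dense in $T_j\setminus\{p\}$, because $h$ is an embedding. In turn, $T_j\setminus\{p\}$ is open and dense in $T_j$, because $h(t,0)\to p$ as $t\to0$.
\end{proof}

\subsection{Proofs of the dimension theorems}

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $d:=\dim M$. By Lemma \ref{drop} and Theorem \ref{residue}(i), each chain of prime ideals of $\Sd(M)$ has length at most $d$. By (F3) there is a semialgebraic embedding $h:R^d\hookrightarrow M$. The sets $h(R^j\times\{0\})$, for $j=0,\ldots,d$, form a flag at $h(0)$, so Lemma \ref{chain} gives a chain of length $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localdimension}]
Choose an open ball $B$, of center $p$ and radius $\veps$, with $\dim(M\cap B)=d$. The bounded function $u(x):=\max\{0,\veps-\|x-p\|\}$ does not vanish at $p$, and $uf=0$ for every $f\in\I(M\cap B)$. Thus each prime ideal $\gtp\subset\gtm_p^\diamond$ contains $\I(M\cap B)$, and $\td(\gtp)\leq d$ by Lemma \ref{bound}. Lemma \ref{drop} now gives $\hgt(\gtm_p^\diamond)\leq d$.

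Lemmas \ref{flag} and \ref{chain} provide prime ideals $\gtp_0\subsetneq\cdots\subsetneq\gtp_d=\gtm_p^\diamond$, which are $z$-ideals in the case of $\Ss(M)$. Hence $\hgt(\gtm_p^\diamond)=d$. By the first paragraph and Lemma \ref{drop},
$$
d\geq\td(\gtp_0)>\td(\gtp_1)>\cdots>\td(\gtp_d)\geq0,
$$
which forces $\td(\gtp_k)=d-k$ for all $k$.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{dimension}, \ref{localdimension} and \ref{residue}(i) use only that $\Sd(M)$ is an $R$-subalgebra of $\Ss(M)$ containing certain bounded functions. They therefore apply unchanged to every $R$-algebra between $\Ss^*(M)$ and $\Ss(M)$. For $R={\mathbb R}$ this recovers the results on Krull dimension and transcendence degree in \cite[\S3.1]{bfg2}.
\end{remark}

\end{document}
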